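\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\seq}{\mathrm{seq}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\omom}{\omega^\omega}

\title{The Size of Generating Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A family $\CC$ of subsets of a separable metrizable space $M$ is \emph{generating} if every non-closed subset of $M$ has non-closed trace on some member of $\CC$. Write $\seq(M)$ for the least size of a generating family of convergent sequences, $k(M)$ for the least size of a generating family of compact sets, and $kc(M)$ for the least size of a compact cover.

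Let $\bb$ be the bounding number, and $\cov(\kappa)$ the cofinality of the countable subsets of $\kappa$ under inclusion. Gartside and Gilton proved that (1) for uncountable $M$, the value of $\seq(M)$ is $\cov(|M|)\cdot\bb$ if all neighborhoods of some point have size $|M|$, and $\sup_{\mu<|M|}\cov(\mu)\cdot\bb$ otherwise; and (2) if $M$ is not $\sigma$-compact then $kc(M)\cdot\bb\le k(M)\le\cov(kc(M))\cdot\bb$. A short, self-contained proof is given. It needs no classification of Tukey types, and no division into cases by the cofinality of $|M|$.
\end{abstract}

\section{Introduction}

A subset of a metric space fails to be closed exactly when some convergent sequence detects the failure. \emph{How large must a stock of sequences be, if it is to detect every failure?} To make this precise, say that a family $\CC$ of subsets of a space $M$ \emph{generates} $M$ if a set $A\subseteq M$ is closed whenever $A\cap C$ is closed in $C$ for all $C$ in $\CC$. Throughout, spaces are separable and metrizable. The \emph{sequentiality number}, $\seq(M)$, is the least size of a generating family of convergent sequences, meaning subspaces homeomorphic to $\omega+1$. Allowing all compact subsets gives the \emph{$k$-ness number}, $k(M)$. Thus $k(M)\le\seq(M)$.

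The invariant $k(M)$ is due to van Douwen \cite{vanDou}, who determined it for $\sigma$-compact spaces and bounded it below by $\bb$ for spaces which are not locally compact. Feng and Gartside \cite{FG} studied both kinds of generating family under the Tukey order. Building on this, Gartside and Gilton \cite[Theorems~3.6 and~3.8]{GG} calculated $\seq(M)$ for all uncountable $M$, and placed $k(M)$ between $kc(M)\cdot\bb$ and $\cov(kc(M))\cdot\bb$ for all $M$ which are not $\sigma$-compact. Our purpose is to prove these two results directly. They appear, with the same hypotheses and conclusions, as Theorems~\ref{th:seq} and~\ref{th:k}.

The calculation of $\seq(M)$ in \cite{GG} has three stages. It starts from the classification in \cite[Theorem~4.10]{FG}, which sorts points by the sizes of the annuli around them, and describes the sequential structure of $M$ in terms of three combinatorial relations, $P(\kappa)$, $Q(\kappa)$ and $S(\kappa)$. The cofinalities of these are then expressed through an auxiliary cardinal, the sampling number. Lastly, a theorem of Brian \cite[Theorem~2.16]{GG} identifies the sampling number with $\cov(\kappa)$.

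The main simplification here is in the lower bound, Lemma~\ref{l:cov}. Brian's idea is that a countable set can be recovered from any infinitely many initial segments of an enumeration. We use this idea inside the space, labeling the points of each punctured ball around a fixed point with the finite subsets of $\kappa$. Every ball is labeled separately. The balls overlap, but a point still receives only countably many labels, and that is all the argument requires. Consequently the sizes of annuli are irrelevant, and the classification, the three relations and the sampling number can all be dispensed with.

The two upper bounds have a common proof. Generation is transitive, and $M$ is generated by at most $\cov(|M|)$ countable subspaces, and by at most $\cov(kc(M))$ $\sigma$-compact subspaces. One construction shows that each of these subspaces needs at most $\bb$ convergent sequences, respectively compact sets.

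Section~\ref{s:prelim} contains four short lemmas, proved in full even where they are known. Section~\ref{s:main} derives the two theorems, and ends by recovering the values of $k(M)$ found in \cite{GG} for totally imperfect and for analytic spaces.

\section{Preliminaries}\label{s:prelim}

\subsection{Generating Families}

Fix a compatible metric $d$ on $M$. For $x\in M$ and $n\in\omega$ consider the punctured ball
\[ B_n(x)=\{y\in M: 0<d(y,x)\le 2^{-n}\}. \]
The following test is standard; compare \cite[Section~3.1]{FG}.

\begin{lem}\label{l:test}
A family $\CC$ generates $M$ if and only if, whenever $x\in M$ and $x_n\in B_n(x)$ for all $n$, some member of $\CC$ contains $x$ and contains $x_n$ for infinitely many $n$.
\end{lem}
\begin{proof}
Suppose $\CC$ generates $M$. The set $A=\{x_n:n\in\omega\}$ satisfies $\overline{A}\setminus A=\{x\}$. So $A\cap C$ is not closed in $C$ for some $C\in\CC$. This forces $x$ to be in $C$ and $A\cap C$ to be infinite.

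Conversely, given a non-closed set $A$, pick $x\in\overline{A}\setminus A$ and $x_n\in A\cap B_n(x)$. If $C$ contains $x$ and infinitely many of the $x_n$, then $A\cap C$ is not closed in $C$.
\end{proof}

We use three simple facts. Here and below, `countable' includes finite.
\begin{enumerate}[noitemsep,topsep=2pt]
\item[(A)] Every open cover of $M$ is generating. So is every family such that each countable subset of $M$ lies in one of its members.
\item[(B)] A generating family covers all but countably many points of $M$.
\item[(C)] If $\mathcal{X}$ generates $M$, and $\CC_X$ generates the subspace $X$ for each $X\in\mathcal{X}$, then $\bigcup_{X\in\mathcal{X}}\CC_X$ generates $M$.
\end{enumerate}
Fact (A) is immediate from Lemma~\ref{l:test}. By the same lemma a generating family covers the non-isolated points, which gives (B). For (C), apply the definition twice: a set with closed trace on every member of every $\CC_X$ has closed trace on every $X$, and so is closed.

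\subsection{The Bounding Number}

Call $\mathcal{F}\subseteq\omom$ \emph{unbounded} if for every $g\in\omom$ there is an $f\in\mathcal{F}$ such that $g(n)\le f(n)$ for infinitely many $n$. The \emph{bounding number}, $\bb$, is the least size of an unbounded family. Recall that $\aleph_1\le\bb\le\cc$.

The statements about $k$ in the next two lemmas are van Douwen's \cite{vanDou}, and the statement about $\seq$ is contained in \cite[Theorem~3.4]{GG}. The sets $C(i,f)$ below are modeled on those in the proofs of \cite[Theorem~3.6]{FG} and \cite[Theorem~3.8]{GG}. Distance from a compact set takes the place of the compactification and special base used there.

\begin{lem}\label{l:upper}
If $X$ is $\sigma$-compact then $k(X)\le\bb$. If $X$ is countable then $\seq(X)\le\bb$.
\end{lem}
\begin{proof}
We may assume $X\ne\emptyset$. Write $X=\bigcup_{i\in\omega}K_i$, repetitions allowed, where each $K_i$ is non-empty and compact, and is a singleton if $X$ is countable. Fix an unbounded family $\mathcal{F}$ of size $\bb$. For $i\in\omega$ and $f\in\mathcal{F}$ put
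\[ C(i,f)=K_i\cup\bigcup_{n\in\omega}L_n,\quad\text{where}\quad
L_n=\Big\{y\in \bigcup_{j\le f(n)}K_j : d(y,K_i)\le 2^{-n}\Big\}. \]
Each $L_n$ is compact, and an open set containing the compact set $K_i$ contains $L_n$ for all large $n$. Hence $C(i,f)$ is compact.

Suppose $x\in X$ and $x_n\in B_n(x)$ for all $n$. Choose $i$ with $x\in K_i$, and $g\in\omom$ with $x_n\in K_{g(n)}$ for all $n$. Take $f\in\mathcal{F}$ such that $g(n)\le f(n)$ for infinitely many $n$. For those $n$ we have $x_n\in L_n\subseteq C(i,f)$. By Lemma~\ref{l:test} the sets $C(i,f)$ generate $X$, and there are at most $\bb$ of them.

If $X$ is countable then $K_i$ is a single point and each $L_n$ is finite. So $C(i,f)$ is either finite or a sequence converging to that point. Finite sets can be discarded from a generating family.
\end{proof}

\begin{lem}[van Douwen]\label{l:b}
If $M$ is not locally compact then $k(M)\ge\bb$.
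\end{lem}
\begin{proof}
Let $x$ have no compact neighborhood. The closed ball $B_n(x)\cup\{x\}$ is not compact, so $B_n(x)$ contains distinct points $y_{n,m}$, for $m\in\omega$, with no accumulation point in $M$. Let $\CC$ be a generating family of compact sets. For each $n$, a member $C$ of $\CC$ contains only finitely many $y_{n,m}$, so there is an $f_C\in\omom$ such that $y_{n,m}\in C$ implies $m\le f_C(n)$. Given $g\in\omom$, Lemma~\ref{l:test} applied to $x_n=y_{n,g(n)}$ yields a $C\in\CC$ with $g(n)\le f_C(n)$ for infinitely many $n$. Thus $\{f_C:C\in\CC\}$ is unbounded.
\end{proof}

\subsection{The Covering Number}

Call a family of countable subsets of a set $S$ \emph{cofinal} if each countable subset of $S$ lies in one of its members. The least size of such a family depends only on $\kappa=|S|$, and is the \emph{covering number}, $\cov(\kappa)$. It is non-decreasing in $\kappa$, and equals $1$ for countable $\kappa$.

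The next lemma is the key step. The use of initial segments in its proof comes from Brian's argument \cite[Theorem~2.16]{GG}.

\begin{lem}\label{l:cov}
Let $\kappa$ be infinite, and suppose $M$ has a point $x$ all of whose neighborhoods have size at least $\kappa$. Then $\seq(M)\ge\cov(\kappa)$.
\end{lem}
\begin{proof}
Each $B_n(x)$ has size at least $\kappa$, so there is a map $\pi_n$ from $B_n(x)$ onto the set of finite subsets of $\kappa$. Let $\CC$ be a generating family of convergent sequences. Every $C\in\CC$ is countable, and hence so is
\[ C^*=\bigcup\{\pi_n(y): n\in\omega,\ y\in C\cap B_n(x)\}\subseteq\kappa. \]
Given $\alpha_0,\alpha_1,\ldots$ in $\kappa$, pick $x_n\in B_n(x)$ with $\pi_n(x_n)=\{\alpha_0,\ldots,\alpha_n\}$. By Lemma~\ref{l:test}, some $C\in\CC$ contains $x_n$ for infinitely many $n$, and then $C^*$ contains every $\alpha_i$. So $\{C^*:C\in\CC\}$ is cofinal.
\end{proof}

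\section{The Least Size of a Generating Family}\label{s:main}

\subsection{How Many Sequences Are Needed?}

Following \cite{GG}, call $M$ \emph{locally small} if it is covered by open sets of size less than $|M|$. The supremum in (ii) below is written as a limit in \cite{GG}.

\begin{thm}[Gartside and Gilton]\label{th:seq}
Suppose $M$ is separable, metrizable and uncountable.
\begin{enumerate}[noitemsep,topsep=2pt]
\item[(i)] When $M$ is not locally small, $\seq(M)=\cov(|M|)\cdot\bb$.
\item[(ii)] When $M$ is locally small, $\seq(M)=\sup_{\mu<|M|}\cov(\mu)\cdot\bb$.
\end{enumerate}
\end{thm}
\begin{proof}
By (A), any space $X$ is generated by a cofinal family of its countable subsets. So (C) and Lemma~\ref{l:upper} give
\[ \seq(X)\le\cov(|X|)\cdot\bb. \tag{$\ast$} \]
Next, $\seq(M)\ge\bb$. If $M$ is not locally compact this follows from Lemma~\ref{l:b}. If it is, then $M$ is $\sigma$-compact, so it has an uncountable compact subset. Such a set has size $\cc$, and (B) gives $\seq(M)\ge\cc\ge\bb$.

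For (i), there is a point all of whose neighborhoods have size $|M|$. So $\seq(M)\ge\cov(|M|)$ by Lemma~\ref{l:cov}, and $(\ast)$ is the matching upper bound.

For (ii), let $\lambda$ be the stated supremum. As $M$ is Lindel\"of, it has a countable cover by open sets $U$ of size less than $|M|$. By $(\ast)$ each has $\seq(U)\le\lambda$, so (A) and (C) give $\seq(M)\le\aleph_0\cdot\lambda=\lambda$. For the reverse inequality take any infinite $\mu<|M|$. The open sets of size at most $\mu$ do not cover $M$, since otherwise countably many of them would, making $|M|\le\mu$. Lemma~\ref{l:cov}, applied at an uncovered point, gives $\seq(M)\ge\cov(\mu)$. Hence $\seq(M)\ge\lambda$.
\end{proof}

\subsection{How Many Compact Sets Are Needed?}

Recall that $kc(M)$ is the least size of a cover of $M$ by compact sets.

\begin{thm}[Gartside and Gilton]\label{th:k}
Suppose $M$ is separable and metrizable, but not $\sigma$-compact. Then
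\[ kc(M)\cdot\bb\le k(M)\le\cov(kc(M))\cdot\bb. \]
\end{thm}
\begin{proof}
Being Lindel\"of but not $\sigma$-compact, $M$ is not locally compact. So $k(M)\ge\bb$ by Lemma~\ref{l:b}. By (B), adding countably many singletons to a generating family produces a cover, so $kc(M)\le k(M)+\aleph_0=k(M)$.

For the upper bound, take a compact cover $\mathcal{K}$ of size $kc(M)$, and a cofinal family of $\cov(kc(M))$ countable subsets of $\mathcal{K}$. The unions of these subsets are $\sigma$-compact, and every countable subset of $M$ lies in one of the unions. Now apply (A), (C) and Lemma~\ref{l:upper}.
\end{proof}

This completes the proof of the main results. Their hypotheses cannot simply be dropped, since $\seq(\omega+1)=k(\omega+1)=1$. We finish with two further results from \cite{GG} which now follow quickly.

\paragraph{Totally Imperfect Spaces}
A space is \emph{totally imperfect} if all its compact subsets are countable. Locally small spaces have this property, because a compact set of size $\cc$ cannot be covered by open sets of size less than $\cc$. So the next corollary, together with Theorem~\ref{th:seq}, gives both parts of \cite[Theorem~3.9]{GG}. The argument is the one used there for the first part.

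\begin{cor}
If $M$ is uncountable and totally imperfect, then $kc(M)=|M|$ and $k(M)=\seq(M)$.
\end{cor}
\begin{proof}
The first equality is clear. In particular $M$ is not $\sigma$-compact, so $k(M)\ge\bb$. Compact subsets are countable, so (C) and Lemma~\ref{l:upper} give $\seq(M)\le k(M)\cdot\bb=k(M)\le\seq(M)$.
\end{proof}

\paragraph{Analytic Spaces}
Write $g<^*f$ if $g(n)<f(n)$ for all large $n$, and let $\dd$ be the least size of a $<^*$-cofinal subset of $\omom$. Recall that $\bb\le\dd$. The following answer to the $k$-ness part of \cite[Question~8.11]{vanDou} is derived in \cite{GG} from \cite[Theorem~3.9]{FG}. For its lower bound we quote the Hurewicz theorem in the form \cite[Theorem~21.18]{Kechris}: an analytic subset of a Polish space which is not $F_\sigma$ contains a relatively closed copy of $\omom$.

\begin{cor}
Every analytic space $M$ which is not $\sigma$-compact has $k(M)=\dd$.
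\end{cor}
\begin{proof}
Fix a continuous surjection $p:\omom\to M$ and a $<^*$-cofinal family $\mathcal{D}$ of size $\dd$. For $f\in\mathcal{D}$ the set $\{g:g<^*f\}$ is $\sigma$-compact, and so is its image $X_f$ under $p$. Countable subsets of $\omom$ are $<^*$-bounded, so every countable subset of $M$ lies in some $X_f$. By (A), (C) and Lemma~\ref{l:upper}, $k(M)\le\dd\cdot\bb=\dd$.

Embedded in the Hilbert cube, $M$ is not $F_\sigma$, so it has a closed subspace homeomorphic to $\omom$. Compact subsets of $\omom$ are pointwise bounded. Hence, by Theorem~\ref{th:k}, $k(M)\ge kc(M)\ge kc(\omom)\ge\dd$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{vanDou}
E.~K. van Douwen, \emph{The integers and topology}, in: Handbook of Set-Theoretic Topology (K.~Kunen and J.~E. Vaughan, eds.), North-Holland, Amsterdam, 1984, 111--167.

\bibitem{FG}
Z.~Feng and P.~Gartside, \emph{The shape of generating families}, arXiv:2509.05854, 2025.

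\bibitem{GG}
P.~Gartside and T.~Gilton, \emph{The cofinality of generating families}, arXiv:2602.02211, 2026.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\end{thebibliography}

\end{document}
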